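\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Non-generic coadjoint orbits of area-preserving diffeomorphisms of surfaces}
\author{Claude}
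\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any compact surface, orientable or not, with or without boundary, we classify the coadjoint orbits of area-preserving diffeomorphisms whose vorticity is, near every point, a non-constant analytic function of some smooth coordinates. This covers all non-constant real-analytic vorticities, and all smooth ones outside a set of infinite codimension. We also prove that the set of all smooth orbits has no classification by Borel Casimirs or by countable structures: one flat critical point already rules it out.
\end{abstract}

\tableofcontents

\section{Introduction}

A density $\rho$ on a compact connected surface $N$ determines the group $\Diff_\rho(N)$ of area-preserving diffeomorphisms. The regular dual of its Lie algebra is the space of cosets $[\alpha]\in\Omega^1(N)/d\Omega^0(N)$, and the coadjoint action is the pull-back. Each coset has a vorticity $F=d\alpha/\rho$, which is a pseudo-function, that is, an odd function on the orientation double cover. In this paper we study the orbits whose vorticity is not generic. The surface may be orientable or not, and may have boundary. Our first result classifies these orbits for a class of vorticities whose complement has infinite codimension. Our second result is that no such classification exists for all smooth vorticities.

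The problem comes from ideal hydrodynamics and goes back to V.\,Arnold \cite[Section I.5]{AK}. A solution of the Euler equation stays in one coadjoint orbit, so a degenerate vorticity remains degenerate for all time. Many basic flows are of this kind: shear flows have curves of critical points, and cellular flows have several saddles on one level.

The known classifications of orbits assume that the vorticity is \emph{simple Morse}, i.e.\ has non-degenerate critical points with distinct values. Closed oriented surfaces were treated by Izosimov, Khesin and Mousavi \cite{IKM}, and oriented surfaces with boundary in \cite{IK,Kir}. Closed non-orientable surfaces were treated by Izosimov, Khesin and Kirillov \cite{IKK}, whose main theorem is our starting point. In \cite{IKM,IKK} the complete invariant is the Reeb graph of $F$ with a measure and a circulation function.

More is known about functions than about orbits. For Morse functions on oriented surfaces see \cite{DMT,BF} and Kruglikov \cite{Kru}, who allows several saddles on a level. For degenerate critical points there are Fran\c{c}oise's local analytic normal form \cite{Fr}, the local smooth classification of $A_k$ points by Martynchuk and V\~u Ng\d{o}c \cite{MV}, and Kudryavtseva's semi-global analytic classification of their unfoldings \cite{Kud}. In particular, \cite{MV} shows that the action variable need not determine a degenerate critical point.

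We call a pseudo-function \emph{tame} if near every point it is a non-constant analytic function of some smooth coordinates. Critical points of any finite multiplicity are allowed, and so are singular curves of critical points. There is no condition on the critical values. The critical levels of a tame function form a finite graph. We record
\begin{itemize}[nosep]
\item the Taylor series of $F$ and of the area form at each node of this graph;
\item one formal power series for each arc, the regularized time of travel along it;
\item the measure on the Reeb graph.
\end{itemize}
Together with the incidence relations, these data form a \emph{measured Reeb diagram}. The constraints on them are listed in Definition~\ref{def:measured}.

\begin{theorem}{\bf (=Theorem \ref{thm:functions})}
Let $N$ be a compact connected surface with a density $\rho$. Tame pseudo-functions on $N$, up to area-preserving diffeomorphisms, are in bijection with isomorphism classes of measured Reeb diagrams compatible with $(N,\rho)$.
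\end{theorem}

To pass to orbits, we add the integrals of $\alpha$ over all cycles made of critical levels, zero levels and boundary arcs. This gives a \emph{circulation diagram}.

\begin{theorem}{\bf (=Theorem \ref{thm:orbits})}\label{thm:intro}
Let $N$ be a compact connected surface with a density $\rho$. Coadjoint orbits of $\Diff_\rho(N)$ with tame vorticity are in bijection with isomorphism classes of circulation diagrams compatible with $(N,\rho)$.
\end{theorem}

For simple Morse vorticity on a closed surface, the diagram carries the same information as the circulation graph, and one recovers the theorem of \cite{IKK}; see Example~\ref{ex:morse}. In general it carries more.

\begin{corollary}{\bf (=Corollary \ref{cor:dim}, closed case)}
Let $N$ be closed, and let $F$ be a tame vorticity with Reeb graph $\Gamma$ and involution $\iota$. The orbits with vorticity $F$ form the quotient of an affine space of dimension $b_1(N)-b_1(\Gamma/\iota)$ by a finite group.
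\end{corollary}

\begin{example}[for details see Example \ref{ex:klein}]
The function $\cos x+\cos y$ defines a Morse pseudo-function on the flat Klein bottle. Its Reeb graph is a segment, which carries only one circulation function. Nevertheless there is a one-parameter family of orbits with this vorticity.
\end{example}

One would like to drop the tameness assumption altogether. This cannot be done, even with other invariants.

\begin{theorem}{\bf (=Theorem \ref{thm:wild})}
For every $(N,\rho)$, no Borel invariant with values in sequences of real numbers, or in countable structures up to isomorphism, separates the coadjoint orbits of $\Diff_\rho(N)$. This remains so for vorticities with a single degenerate critical point.
\end{theorem}

The proof of Theorem~\ref{thm:intro} uses no normal forms. We solve the cohomological equation formally along the critical levels, and remove the flat remainder with the \L ojasiewicz inequality. Regularized times have a precedent in the semi-global invariants of non-degenerate singularities \cite{DMT,VN}, and the shear flows that adjust circulations are taken from \cite{IKM,IKK}. The negative result rests on Hjorth's theory of turbulence \cite{Hj}; see \cite{FG,Peng} for related results on conjugacy of diffeomorphisms.

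The plan of the paper is the following. Section~\ref{sec:geometry} describes the geometry of tame pseudo-functions. Section~\ref{sec:functions} classifies them, and Section~\ref{sec:orbits} classifies the corresponding orbits. Section~\ref{sec:wild} contains the negative result. Appendix~\ref{app} deals with analytic fluid flows, including those of constant vorticity.

\section{Geometry of tame pseudo-functions}\label{sec:geometry}

\subsection{The double cover and tame pseudo-functions}

Let $M$ be the orientation double cover of $N$; it consists of two copies of $N$ if $N$ is orientable. Let $I$ be the deck involution and $\omega$ the lift of $\rho$, so that $I^*\omega=-\omega$. A tensor on $M$ is \emph{even} or \emph{odd} if $I$ preserves it or changes its sign. Pseudo-functions are odd functions, and cosets on $N$ are cosets of even $1$-forms. The group $\Diff_\rho(N)$ consists of the symplectomorphisms of $M$ commuting with $I$. The Hamiltonian field $X$ of $F$ is defined by $i_X\omega=dF$.

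All objects are $C^\infty$, and area forms on $M$ are positive. \emph{Flat} means vanishing with all derivatives, and a hat denotes a Taylor series. Charts at boundary points take values in the half-plane $y\ge0$. The letter $K$ denotes positive constants.

\begin{definition}
A pseudo-function $F$ is \emph{tame} if every point of $M$ is the origin of a smooth chart in which $F$ is a non-constant convergent power series. We call such a chart \emph{analytic}. No compatibility between different analytic charts is required.
\end{definition}

A \emph{critical point} is an interior zero of $dF$ or a zero of $d(F|_{\partial M})$.

\begin{example}
A critical point has \emph{finite multiplicity} if the ideal $(F_x,F_y)$, or $(F_x,yF_y)$ at the boundary, has finite codimension in $\R[[x,y]]$. Near such a point $F$ is a polynomial in a suitable chart, and the remaining germs form a set of infinite codimension; see \cite{AGV}. Thus a generic family with any finite number of parameters consists entirely of tame pseudo-functions. Morse--Bott pseudo-functions on closed surfaces and non-constant real-analytic pseudo-functions are tame as well.
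\end{example}

\subsection{The skeleton and the cells}

Let $F$ be tame. A \emph{level} is a connected component of a level set. It is \emph{special} if it contains a critical point or lies in $\{F=0\}$. Let $Z$ be the union of the special levels. We call $S:=Z\cup\partial M$ the \emph{skeleton}.

A point of $Z$ is \emph{ordinary} if $F=c\pm w^k$ in some coordinates $(s,w)$ centered at it, in which $M$ is the plane or the half-plane $w\ge0$. The other points of $Z$ are \emph{nodes}. For instance, isolated critical points are nodes, and so are the points where $Z$ crosses $\partial M$.

In an analytic chart, $F$ is constant on the part of the critical set near the origin. By Puiseux's theorem, the level through the origin consists of finitely many analytic curves issuing from it. Near the origin, all their other points are ordinary. Hence there are finitely many special levels and nodes, and $S$ is a finite graph.

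The components of $S\setminus\{\text{nodes}\}$ are called \emph{arcs}; an arc is an open interval or a circle. The germs of arcs at a node are its \emph{half-branches}. They divide a punctured neighborhood of the node into \emph{sectors}. An arc $e\subset Z$ is a \emph{level arc}. It has a value $c$ and a multiplicity $k$. Once $e$ is oriented, there is a unique smooth function $w$ near $e$ that is positive on the left, negative on the right, and satisfies $|w|^k=|F-c|$.

The components of $M\setminus Z$ are called \emph{cells}. By Ehresmann's theorem, a cell $C$ is a \emph{cylinder} $S^1\times(a,b)$ or a \emph{strip} $[0,1]\times(a,b)$, with $F$ the projection onto $(a,b)$. Here $0\notin(a,b)$, and $F\in\{a,b\}$ on $\overline C\cap Z$. We write $L_t$ for the level $F=t$ in $C$, oriented by $X$. The arcs not contained in $Z$ are the sides of the strips. Collapsing each level to a point gives the Reeb graph $\Gamma$, with an involution $\iota$ induced by $I$. Its vertices are the special levels and its edges are the cells.

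\subsection{Horns and formal equivalences}

A \emph{gauge} at a node $p$ is a germ $r=\sqrt{x^2+y^2}$, where $(x,y)$ is any smooth chart centered at $p$. We always choose the gauges at $p$ and $Ip$ to correspond under $I$.

\begin{lemma}\label{lem:horn}
Let $\gamma\subset Z$ be a half-branch at $p$, oriented away from $p$, and let $r$ be a gauge. There is a smooth map $\sigma$ from a rectangle $0\le u\le u_0$, $|v|\le v_0$ to $M$ (with $v$ of one sign if $\gamma\subset\partial M$) with the following properties.
\begin{enumerate}[(i),nosep]
\item It sends the side $u=0$ to $p$ and embeds the rest of the rectangle. Its Jacobian is a power of $u$ times a positive smooth function.
\item One has $r=u^n$ and $w=u^\lambda v$ for some $n\in\N$ and $\lambda>0$.
\item Its image, called the \emph{horn} of $\gamma$, meets $S$ only in $\gamma\cup\{p\}$. For some $m$, it contains all points near $p$ that lie within distance $r^m$ of $\gamma$.
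\end{enumerate}
The horns of different half-branches at $p$ can be chosen to meet only at $p$.
\end{lemma}

\begin{proof}
Rotate an analytic chart so that $\gamma$ is tangent to the positive $x$-axis. Then $\gamma$ is given by $x=u^n$, $y=y_0(u)$, $u>0$, with $y_0=o(u^n)$ analytic. We have
\[
F(u^n,y_0(u)+z)-c=z^kG(u,z),
\]
where $G$ is analytic and $G(u,0)$ has a finite order $l$ at $u=0$. Substitute $z=u^mv$ with $m>\max(l,n)$. Then $F-c=\pm u^{mk+l}v^kE(u,v)$ with $E$ analytic and $E(0,0)>0$. Thus $w=u^\lambda vE^{1/k}$, where $\lambda=m+l/k$. Property (i) is clear. Property (iii) and the last assertion hold for large $m$, because distinct half-branches have finite order of contact.

Finally, $r^2=u^{2n}H(u,v)$ with $H$ smooth and positive. Passing to the coordinates $uH^{1/2n}$ and $vE^{1/k}H^{-\lambda/2n}$ gives (ii).
\end{proof}

By (i), the fields $\partial_x,\partial_y$ lift to smooth fields divided by a power of $u$. Hence a form on the rectangle that is flat along $u=0$ and vanishes near $|v|=v_0$ descends to a smooth form near $p$, flat at $p$.

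For a non-closed level arc $e$, join the horns at its two ends by a thin tubular neighborhood. This gives a \emph{tube} with positively oriented coordinates $(s,v)$, where $0<s<\ell$ and $|v|\le v_0$. Near the two ends, $s=u$ and $s=\ell-u$ respectively. Moreover $w=\chi(s)v$, where $\chi>0$ is a power of $u$ near each end. The tube meets $S$ only in $e$.

For a closed level arc we use a tube with $s\in\R/\Z$ and $v=w$. If $Ie=e$, then $I$ acts freely on $e$, so it preserves the orientation of $e$ and swaps its sides. In this case we choose $s$ so that $I(s,w)=(s+\frac12,-w)$.

A \emph{formal equivalence} between nodes $p,p'$ of tame functions $F,F'$ is an orientation-preserving formal diffeomorphism $\hat\phi$ with $\hat F'_{p'}\circ\hat\phi=\hat F_p$. The nodes must both be interior or both lie on the boundary. In the second case, the second component of $\hat\phi$ must be $y$ times a series with positive constant term.

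\begin{lemma}\label{lem:formal}
Every formal equivalence is the Taylor series of a germ of a diffeomorphism $\phi$ with $F'\circ\phi=F$. The bijections of half-branches and of sectors induced by $\phi$ depend only on $\hat\phi$.
\end{lemma}

\begin{proof}
Tougeron's theorem \cite{Tou} states the following. If $G(\xi,z)$ is a finite system of real convergent power series, then every formal solution $\hat z(\xi)$ of $G(\xi,z(\xi))=0$ with $\hat z(0)=0$ is the Taylor series of a $C^\infty$ solution. Apply it in analytic charts to the equation $F'(\phi_1,\phi_2)=F(x,y)$. At the boundary, first substitute $\phi_2=y(z_0+z)$, where $z_0>0$ is the constant term mentioned above.

Two choices of $\phi$ differ by a diffeomorphism that preserves $F$ and equals the identity up to a flat term. It maps each half-branch of $Z$ into its horn, hence to itself. It preserves the orientation, so it also fixes the half-branches of $\partial M$ and the sectors.
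\end{proof}

\subsection{Periods and regularized times}

Let $\eta$ be a $2$-form on $M$. Write $\eta/dF$ for any $1$-form $\theta$ with $\theta\wedge dF=\eta$. The \emph{period} of $\eta$ on a cell $C$ is
\[
P_C[\eta](t):=\int_{L_t}\frac{\eta}{dF},\qquad a<t<b.
\]
The function $T_C:=P_C[\omega]$ is the time that $X$ takes to traverse $L_t$, and $T_C(t)\,dt$ is the usual measure on the Reeb graph.

Now let $e$ be an oriented level arc. In its tube write $\eta=g(s,w)\,ds\wedge dw$, and let $\sum g_j(s)w^j$ be the Taylor series of $g$ in $w$. If $e$ is closed, put $\tau_e[\eta]:=\sum_jw^j\oint g_j\,ds$.

If $e$ is not closed, integrate $\eta/dw$ along the curve $w=\mathrm{const}$ between the curves $r=\eps$ around the two end nodes. The coefficient of $w^j$ in the result is the integral of $g_j\,ds$ over the part of $e$ between these curves. In a horn, where $\sigma^*\eta=A\,du\wedge dv$, we have
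\begin{equation}\label{eq:gj}
g_j=\frac1{j!}\,u^{-(j+1)\lambda}\,\partial_v^jA(u,0).
\end{equation}
So, as $\eps\to0$, that coefficient is a finite linear combination of $\log\eps$ and negative powers of $\eps$, plus a constant $\tau_{e,j}$, plus $o(1)$.

\begin{definition}
The series $\tau_e[\eta]:=\sum_j\tau_{e,j}w^j\in\R[[w]]$ is the \emph{regularized time} of $\eta$ along $e$. We write $\tau_e:=\tau_e[\omega]$.
\end{definition}

It is linear in $\eta$. If $\eta$ is flat at the nodes, then each $g_j$ is flat at the ends of $e$, and $\tau_{e,j}=\int_e g_j\,ds$. Denoting by $\bar e$ the reversed arc, we have
\begin{equation}\label{eq:sym}
\tau_{\bar e}(w)=\tau_{Ie}(w)=\tau_e(-w).
\end{equation}
We call $e$ \emph{finite} if $\int_e\omega/dw<\infty$. This property does not depend on the area form. For a finite arc the integral equals $\tau_e(0)$, so $\tau_e(0)>0$.

\begin{lemma}\label{lem:gauge}
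The series $\tau_e[\eta]$ depends on a gauge $r$ only through the Taylor series of $r^2$. Its variation under a change of gauge at $p$ depends on $\eta$ only through the Taylor series of $\eta$ at $p$.
\end{lemma}

\begin{proof}
In the horn, another gauge has the form $r'=(uR(u,v))^n$ with $R$ smooth and positive. Put $\eps_1=\eps^{1/n}$. The curve $w=\mathrm{const}$ meets $r'=\eps$ at $u=\eps_1U(\eps_1,\eps_1^{-\lambda}w)$. Here $U(\eps_1,z)$ is the smooth solution of $U\cdot R(\eps_1U,U^{-\lambda}z)=1$ given by the implicit function theorem. The two cut-off integrals therefore differ by $\eps_1^{1-\lambda}B(\eps_1,\eps_1^{-\lambda}w)$, where
\[
B(\eps_1,z)=\int_1^{U(\eps_1,z)}\xi^{-\lambda}A(\eps_1\xi,\xi^{-\lambda}z)\,d\xi .
\]
The constant term of the coefficient of $w^j$ is either zero or a Taylor coefficient of $B$ at the origin. The Taylor series of $B$ is determined by those of $A$ and $R$, and vanishes if $R-1$ is flat.
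\end{proof}

\section{Classification of tame pseudo-functions in 2D}\label{sec:functions}

\subsection{Reeb diagrams}

\begin{definition}
The \emph{Reeb diagram} of a tame pseudo-function $F$ consists of:
\begin{enumerate}[(i),nosep]
\item the nodes, with the Taylor series $\hat F_p$;
\item the oriented arcs, with the value and multiplicity of each level arc;
\item the cells, with their intervals $(a,b)$;
\item the incidences: which oriented arc starts with a given half-branch, which cell contains a given sector, and which cell, if any, lies to the left of a given oriented arc;
\item the action of $I$, and the reversal of arcs.
\end{enumerate}
An \emph{isomorphism} of diagrams consists of bijections of nodes, of oriented arcs and of cells, together with formal equivalences $\hat\phi_p$ between corresponding nodes. It must preserve all the listed data and commute with $I$.
\end{definition}

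Diagrams can be listed without reference to a function. Take finitely many non-ordinary germs of non-constant analytic functions on the oriented plane or half-plane. Join the half-branches of their levels in pairs by bands carrying a function $c\pm w^k$. This is possible when the two half-branches have the same $c$ and $k$, and when the sign of $F-c$, or the absence of surface, agrees on the matched sides. Add annuli or half-annuli with functions of the same form. We require each of the resulting central levels to contain a critical point or to have $c=0$.

Removing the central levels leaves a collection of collars. Each is a cylinder or a strip, and lies above or below its level. Glue every collar above a level $a$ to a collar of the same type below a level $b>a$, with $0\notin(a,b)$. Do all of this symmetrically under a free orientation-reversing involution $I$ that changes the sign of the function. The result is a compact surface $M$ with a tame odd function, and every tame pseudo-function arises in this way. The diagram is \emph{compatible with} $N$ if $M/I$ is diffeomorphic to $N$.

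\begin{proposition}\label{prop:smooth}
Every isomorphism between the Reeb diagrams of $F$ and $F'$ is induced by an orientation-preserving diffeomorphism $\Psi$ that commutes with $I$ and satisfies $F'\circ\Psi=F$. In particular, $\Psi$ has Taylor series $\hat\phi_p$ at each node $p$.
\end{proposition}

\begin{proof}
The involution acts freely on the nodes. It acts freely on the non-closed arcs, since an involution of an interval has a fixed point. It acts freely on the cells, since it changes the sign of $F$. For these objects we construct $\Psi$ on one member of each pair and conjugate by $I$.

Near the nodes, define $\Psi$ by Lemma~\ref{lem:formal}. Let $e$ be a non-closed level arc. Near both of its ends, $\Psi$ has the form $(s,w)\mapsto(s'(s,w),w)$ with $\partial_ss'>0$. After shrinking the neighborhoods of the nodes, we can extend $s'$ along $e$, for small $w$, keeping $\partial_ss'>0$.

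Near a closed level arc, let $\Psi$ be the identity in the tube coordinates. It takes $F$ to $F'$, because the sign in $c\pm w^k$ is determined by an adjacent cell. If $Ie=e$, it commutes with $I$ by the choice of $s$.

We now have a local diffeomorphism near $Z$ that maps $Z$ bijectively onto $Z'$. It is therefore a diffeomorphism between neighborhoods of these sets. In a cell $C$ it is defined on $L_t$ for $t$ close to $a$ or $b$. It maps such a level onto a level of $F'$, preserving orientation. By the incidence relations, the image lies in the cell corresponding to $C$. In product coordinates, $\Psi$ is thus a family of orientation-preserving diffeomorphisms of $S^1$ or $[0,1]$, defined for $t$ near $a$ and $b$. Both groups of diffeomorphisms are connected, so after shrinking its domain the family extends smoothly to all of $(a,b)$.
\end{proof}

\subsection{The cohomological equation}

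Fix a Riemannian metric on $M$. On a cell $C$ put $\delta:=\min(F-a,\,b-F)$. A smooth function or tensor on $C$ is \emph{moderate} if each of its derivatives is $O(\delta^{-n})$ for some $n$. It is \emph{rapid} if each of its derivatives is $O(\delta^{n})$ for all $n$. We use the same terms for functions of $t\in(a,b)$. The product of a moderate function and a rapid one is rapid.

We need the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}: if $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^m\le K|f|$ for some $m$ and $K$.

\begin{lemma}\label{lem:moderate}
\begin{enumerate}[(i)]
\item A function vanishing on $Z$ is smooth and flat along $Z$ if and only if it is rapid on every cell.
\item Every cell carries a moderate vector field $Y$, tangent to $\partial M$, with $dF(Y)=1$.
\item The period of a rapid form is rapid. For any area form, the functions $T_C$ and $1/T_C$ are moderate.
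\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $Z$ by finitely many analytic charts centered at points $q\in Z$, so small that $Z=\{F=F(q)\}$ in each of them. The \L ojasiewicz inequality and the Lipschitz continuity of $F$ give, on every cell,
\begin{equation}\label{eq:loj}
\dist(\cdot,Z)^m\le K\delta,\qquad \delta\le K\dist(\cdot,Z).
\end{equation}
This proves (i).

(ii) Let $V_1,\dots,V_l$ generate the module of vector fields on $M$ tangent to $\partial M$. Put
\[
Q=\sum(V_iF)^2,\qquad Y=Q^{-1}\sum(V_iF)V_i.
\]
In the charts above, $KQ$ bounds $F_x^2+F_y^2$, or $F_x^2+y^2F_y^2$ at the boundary. This analytic function vanishes only at critical points, hence only where $F=F(q)$. So $\delta^m\le KQ$ for some $m$, and $Y$ is moderate.

(iii) The flow of $Y$ maps levels to levels. Therefore
\begin{equation}\label{eq:der}
\frac{d}{dt}P_C[g\omega]=P_C[(Dg)\,\omega],\qquad D:=Y+\dv Y .
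\end{equation}
Take $g=1$ and integrate from the midpoint $t_0$ of $(a,b)$. Then $|T_C(t)-T_C(t_0)|$ is at most the integral of $|\dv Y|\,\omega$ between $L_{t_0}$ and $L_t$, so $T_C=O(\delta^{-n})$ for some $n$. Since $|P_C[g\omega]|\le T_C\max_{L_t}|g|$, formula \eqref{eq:der} shows that moderate forms have moderate periods and rapid forms have rapid periods.

It remains to bound $T_C$ from below. A short closed level bounds a small disc, which contains a critical point. A short segment has both ends on a small boundary arc, and by Rolle's theorem there is a critical point between them. In both cases $\dist(L_t,Z)\le K\operatorname{length}(L_t)$. By \eqref{eq:loj}, $\delta\le K\operatorname{length}(L_t)$ for all levels, short or not. As $X$ is bounded, $\delta\le KT_C$.
\end{proof}

\begin{proposition}\label{prop:cohom}
Let $\eta$ be a $2$-form on $M$ that is flat at the nodes and has $\tau_e[\eta]=0$ for every level arc $e$.
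\begin{enumerate}[(i),nosep]
\item All periods $P_C[\eta]$ are rapid.
\item If all these periods vanish, then $\eta=d\beta$, where $\beta$ is flat at the nodes, $\beta\wedge dF=0$, and the pull-back of $\beta$ to $\partial M$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the identity $d(h\,dF)=(Xh)\,\omega$.

\emph{Step 1: the arcs.} In the tube of a level arc $e$, put $h_j(s):=\int_0^sg_j$. Since $\tau_e[\eta]=0$, this function is periodic if $e$ is closed, and flat at both ends otherwise. Let $\psi$ be a cut-off function equal to $1$ near $0$. As in Borel's lemma, if $\eps_j\to0$ fast enough, then the series
\[
h(s,v)=\sum_jh_j(s)\,\chi(s)^j\,v^j\,\psi(v/\eps_j)
\]
converges in $C^\infty$ on the closed rectangle or annulus, and vanishes for $|v|\ge v_0/2$. (For closed arcs $\chi=1$.) For non-closed arcs, $h$ is flat along $s=0$ and $s=\ell$. Hence $h\,dw$ extends by zero to a smooth form on $M$, flat at the nodes. The Taylor series of $h$ in $w$ is $\sum h_jw^j$, so $\eta-d(h\,dw)$ is flat along $e$.

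Let $\beta_1$ be the sum of these forms over all level arcs. It has the three properties listed in (ii), and $\eta_1:=\eta-d\beta_1$ is flat along $Z$. On each cell, $\beta_1$ is a multiple of $dF$, with a coefficient that vanishes on the sides of strips. So $d\beta_1$ has zero periods and $P_C[\eta]=P_C[\eta_1]$. Lemma~\ref{lem:moderate} now gives (i).

\emph{Step 2: the cells.} Write $\eta_1=g\omega$, with $g$ rapid on each cell $C$. Choose a trajectory of $Y$ in $C$; for a strip, take the side through which $X$ enters. It meets every level once. Let $h$ be the solution of $Xh=g$ that vanishes on this trajectory. Since the periods vanish, $h$ is single-valued on a cylinder, and vanishes on both sides of a strip. We claim that $h$ is rapid.

Taking the Lie derivative of $i_X\omega=dF$ along $Y$ gives $[X,Y]=(\dv Y)X$, that is, $XY=DX$. Therefore
\[
X(Y^nh)=D^ng\qquad(n\ge0),
\]
and the right-hand side is rapid. The function $Y^nh$ vanishes on the chosen trajectory. So on $L_t$ we have
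\[
|Y^nh|\le T_C(t)\max_{L_t}|D^ng|,
\]
which is $O(\delta^m)$ for all $m$. The same bound holds for $X^iY^nh=X^{i-1}D^ng$ with $i\ge1$. Every smooth vector field $V$ equals $\omega(V,Y)X+\omega(X,V)Y$. Using the commutation relation, we can thus write any derivative of $h$ as a combination of the functions $X^iY^nh$ with moderate coefficients. This proves the claim.

By Lemma~\ref{lem:moderate}(i), the functions $h$ on the cells, extended by zero, form a smooth function on $M$ that is flat along $Z$. It vanishes on $\partial M$. Take $\beta=\beta_1+h\,dF$.
\end{proof}

\subsection{Measured Reeb diagrams}

Fix a Reeb diagram, a tame function representing it, and gauges at the nodes. Consider the following data.
\begin{enumerate}
\item[(M1)] A formal area form $\hat\omega_p$ with positive constant term at each node, such that $I^*\hat\omega_{Ip}=-\hat\omega_p$.
\item[(M2)] A series $\tau_e\in\R[[w]]$ for each oriented level arc, satisfying \eqref{eq:sym}, with $\tau_e(0)>0$ if $e$ is finite.
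\end{enumerate}

\begin{lemma}\label{lem:model}
Any data {\rm (M1), (M2)} are the Taylor series and regularized times of an odd area form $\omega^0$. Up to rapid functions, the periods $P_C[\omega^0]$ do not depend on the choice of $\omega^0$.
\end{lemma}

\begin{proof}
Near the nodes, use Borel's lemma. Near a closed level arc, take $\vartheta(w)\,ds\wedge dw$, where $\vartheta$ has Taylor series $\tau_e$. If $Ie=e$, the series is even, and we take $\vartheta$ even. Extend these forms to an odd area form by a partition of unity.

Now take one non-closed level arc $e$ from each $I$-orbit, and write the form near it as $g\,ds\wedge dw$. We add a term $f\,ds\wedge dw$ supported near a compact subarc. This adds $\int f_j\,ds$ to the $j$-th coefficient of the regularized time, where $\sum f_jw^j$ is the Taylor series of $f$. Under the condition $g_0+f_0>0$, the integral $\int f_0\,ds$ can take any value greater than $-\int_eg_0\,ds$. So the constant term can be made any positive number if $e$ is finite, and any real number otherwise. Choose the other $f_j$ with the required integrals and supported in the same subarc. Apply Borel's lemma, and cut off in $w$ so that $g+f>0$. Make the symmetric change along $Ie$.

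The second assertion is Proposition~\ref{prop:cohom}(i).
\end{proof}

\begin{definition}\label{def:measured}
A \emph{measured Reeb diagram} is a Reeb diagram with data (M1), (M2), and
\begin{enumerate}
\item[(M3)] a positive smooth function $T_C$ on $(a,b)$ for each cell, such that $T_{IC}(t)=T_C(-t)$ and $T_C-P_C[\omega^0]$ is rapid.
\end{enumerate}
It is \emph{compatible with} $(N,\rho)$ if the Reeb diagram is compatible with $N$ and
\[
\sum_C\int_a^bT_C(t)\,dt=2\int_N\rho .
\]
An \emph{isomorphism} of measured diagrams is an isomorphism of Reeb diagrams that preserves $\hat\omega_p$, $T_C$ and $\tau_e$. Here the series $\tau_e$ are compared in gauges that correspond under the $\hat\phi_p$; by Lemma~\ref{lem:gauge}, the data determine them in every gauge.
\end{definition}

Condition (M3) says that the asymptotic expansions of the measure at the vertices of $\Gamma$ are those dictated by (M1) and (M2). It generalizes the log-smoothness of \cite{IKM}; compare \eqref{eq:log} below. A tame pseudo-function on $(N,\rho)$ defines a measured diagram compatible with $(N,\rho)$.

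\subsection{Proof of the classification theorem}

\begin{theorem}\label{thm:functions}
Let $N$ be a compact connected surface with a density $\rho$. Tame pseudo-functions on $N$, up to $\Diff_\rho(N)$, are in bijection with isomorphism classes of measured Reeb diagrams compatible with $(N,\rho)$. More precisely:
\begin{enumerate}[(i),nosep]
\item every isomorphism between the measured diagrams of $F$ and $F'$ is induced by some $\Phi\in\Diff_\rho(N)$ with $F'\circ\Phi=F$;
\item every measured diagram compatible with $(N,\rho)$ is that of a tame pseudo-function.
\end{enumerate}
\end{theorem}

\begin{proof}
Equivalent pseudo-functions have isomorphic diagrams by construction.

(i) Take $\Psi$ from Proposition~\ref{prop:smooth} and put $\eta=\Psi^*\omega-\omega$. This form is odd and flat at the nodes, and its regularized times and periods vanish. Let $\beta$ be given by Proposition~\ref{prop:cohom}. Replacing it by $\frac12(\beta-I^*\beta)$, we may assume that it is odd.

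We apply Moser's method. The forms $\omega_t=\omega+t\eta$, $0\le t\le1$, are area forms. Define $V_t$ by $i_{V_t}\omega_t=-\beta$. This field is even, tangent to $\partial M$ and flat at the nodes, and it annihilates $F$. Its flow $\Theta_t$ satisfies $\Theta_t^*\omega_t=\omega$ and acts trivially on the Reeb diagram. So $\Phi=\Psi\circ\Theta_1$ is as required.

(ii) Take a tame $F$ on $M$ with the given Reeb diagram, and take $\omega^0$ from Lemma~\ref{lem:model}. By (M3) and Lemma~\ref{lem:moderate}(iii), the function $T_C/P_C[\omega^0]-1$ is rapid. Put
\[
\omega^1:=\frac{T_C(F)}{P_C[\omega^0](F)}\;\omega^0\quad\text{on each cell }C,\qquad \omega^1:=\omega^0\quad\text{on }Z.
\]
By Lemma~\ref{lem:moderate}(i), $\omega^1$ is a smooth odd area form, and $\omega^1-\omega^0$ is flat along $Z$. Hence $(F,\omega^1)$ has the given measured diagram. The form $\omega^1$ descends to a density on $N$ with the same total mass as $\rho$. By Moser's theorem, which holds for non-orientable surfaces and surfaces with boundary \cite{BMPR}, some diffeomorphism of $N$ takes this density to $\rho$. Transport $F$ by it.
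\end{proof}

\begin{remark}
The formal pairs $(\hat F_p,\hat\omega_p)$ enter the invariant as they are. Putting them in normal form is a separate local question; for isolated singularities see \cite{CV,Fr,MV}.
\end{remark}

\section{Classification of coadjoint orbits in 2D}\label{sec:orbits}

\subsection{Circulation diagrams}

Let $[\alpha]$ be a coset with tame vorticity $F$. Integrating $\alpha$ over the cycles of the skeleton gives an even class $\kappa\in H^1(S;\R)$, which depends only on the coset. For a cell $C$, let $\partial C$ be the cycle formed by the oriented arcs that have $C$ on their left. By Stokes' formula,
\begin{equation}\label{eq:stokes}
\kappa(\partial C)=\int_a^bt\,T_C(t)\,dt .
\end{equation}

\begin{definition}
A \emph{circulation diagram} is a measured Reeb diagram together with an even class $\kappa\in H^1(S;\R)$ satisfying \eqref{eq:stokes} for every cell. Isomorphisms are required to preserve $\kappa$. Compatibility with $(N,\rho)$ refers to the measured diagram.
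\end{definition}

The set $M\setminus S$ is a disjoint union of open annuli and discs, one for each cell. We will use the exact sequence
\begin{equation}\label{eq:seq}
H^1_c(M\setminus S)\longrightarrow H^1(M)\longrightarrow H^1(S)\longrightarrow H^2_c(M\setminus S),
\end{equation}
with real coefficients. Its last map is $\kappa\mapsto(\kappa(\partial C))_C$. Its first term has one generator for each cylinder. This generator is represented by $\psi_C(F)\,dF$, where $\psi_C$ has compact support in $(a,b)$ and integral $1$.

\subsection{Proof of the classification theorem}

\begin{theorem}\label{thm:orbits}
Let $N$ be a compact connected surface with a density $\rho$. Coadjoint orbits of $\Diff_\rho(N)$ with tame vorticity are in bijection with isomorphism classes of circulation diagrams compatible with $(N,\rho)$. More precisely:
\begin{enumerate}[(i),nosep]
\item every isomorphism between the circulation diagrams of $[\alpha]$ and $[\alpha']$ is induced by some $\Phi\in\Diff_\rho(N)$ with $\Phi^*[\alpha']=[\alpha]$;
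\item every circulation diagram compatible with $(N,\rho)$ is that of a coset.
\end{enumerate}
\end{theorem}

\begin{proof}
Cosets in the same orbit have isomorphic diagrams by construction.

(i) By Theorem~\ref{thm:functions}(i), we may assume that the cosets have the same vorticity $F$ and the same class $\kappa$, and that the isomorphism is the identity. Then $\alpha-\alpha'$ is closed, and its class restricts to zero on $S$. By \eqref{eq:seq}, it is cohomologous to a linear combination $\nu$ of the forms $\psi_C(F)\,dF$. After averaging, $\nu$ is even.

The function $F$ does not vanish on the cells, so $\nu/F$ is a smooth closed odd form. Define $V$ by $i_V\omega=\nu/F$. This field is even, preserves $\omega$, is tangent to the levels, and vanishes near $S$. Its flow $\Phi_t$ preserves $\nu$ and acts trivially on the diagram. Since $L_V\alpha'=\nu+d(i_V\alpha')$, we get $\Phi_1^*[\alpha']=[\alpha'+\nu]=[\alpha]$.

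(ii) By Theorem~\ref{thm:functions}(ii), some $F$ has the given measured diagram. On a component of $M$ without boundary, the cycles $\partial C$ add up to zero. By \eqref{eq:stokes}, the integral of $F\omega$ over that component vanishes. Hence $F\omega$ is exact, and we can choose an even primitive $\alpha_0$. Its class $\kappa_0$ also satisfies \eqref{eq:stokes}. By \eqref{eq:seq}, $\kappa-\kappa_0$ is the restriction of the class of a closed form $\nu$ on $M$. After averaging, $\nu$ is even. Take $\alpha=\alpha_0+\nu$.
\end{proof}

\begin{remark}
If $N$ is oriented, one obtains the orbits of the symplectomorphism group by allowing only the isomorphisms that do not swap the two components of $M$.
\end{remark}

Let $\Delta$ be the graph with one vertex for each component of $S/I$ and one edge for each pair of cylinders $\{C,IC\}$. It is connected. If $N$ is closed, then $\Delta=\Gamma/\iota$.

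\begin{corollary}\label{cor:dim}
Let $F$ be a tame vorticity. The coadjoint orbits that contain a coset with vorticity $F$ form the quotient of an affine space of dimension
\[
d=b_1(N)-b_1(\Delta)
\]
by a finite group.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:orbits}, these orbits are the even solutions $\kappa$ of \eqref{eq:stokes}, modulo the automorphisms of the measured diagram. The automorphisms act by permuting the oriented arcs, hence through a finite group. By \eqref{eq:seq}, the solutions form an affine space over the image of $H^1(N)\to H^1(S/I)$. The exact sequence of the pair $(N,S/I)$ shows that the kernel of this map has dimension
\[
\#\{\text{edges of }\Delta\}-\#\{\text{vertices of }\Delta\}+1=b_1(\Delta).\qedhere
\]
\end{proof}

\begin{example}\label{ex:morse}
Let $N$ be closed and $F$ Morse. At a saddle $p$, the isochore Morse lemma \cite{CV} gives coordinates with $F=c+xy$ and $\omega=\Lambda_p(xy)\,dx\wedge dy$. Use the gauge of this chart, and orient the arcs by $X$, so that $w=F-c$. Passing through a sector between $|y|=1$ and $|x|=1$ in this model takes time $-\Lambda_p(w)\log|w|$. Condition (M3) therefore reads
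\begin{equation}\label{eq:log}
T_C(c+w)\sim-\sum_{\text{sectors}}\Lambda_p(w)\log|w|+\sum_{\text{arcs}}\tau_e(w),
\end{equation}
where the sums run over the given end of $C$.

The formal automorphisms of a saddle are the maps $\pm(xe^{\theta},ye^{-\theta})$ with $\theta\in\R[[xy]]$. They change the cochain $e\mapsto\tau_e$ by coboundaries. So a saddle level $L$ contributes the series $\hat\Lambda_p$ and a class in $H^1(L;\R[[w]])$. For functions on oriented surfaces, invariants of this kind are known; see \cite{BF,Kru}.

If $F$ is simple Morse, each saddle level is a figure eight. Then \eqref{eq:log}, applied to the cells along the two loops, recovers $\hat\Lambda_p$ and both series $\tau_e$ from the measure. The measure also determines the formal data at the extrema and along the zero levels. The class $\kappa$ is given by limits of the circulation function. Thus Theorem~\ref{thm:orbits} reduces to the theorems of \cite{IKM,IKK}.
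\end{example}

\begin{example}\label{ex:klein}
Let $M=\R^2/2\pi\Z^2$, with $\omega=dx\wedge dy$ and $I(x,y)=(x+\pi,\pi-y)$. Then $N$ is a Klein bottle. The even forms
\[
\alpha_\lambda=\sin x\,dy-\sin y\,dx+\lambda\,dx,\qquad\lambda\in\R,
\]
all have vorticity $F=\cos x+\cos y$. Every regular level is contractible, so they have the same circulation graph. But $\Gamma/\iota$ is a segment, so $d=1$. Each orbit contains only finitely many of the cosets $[\alpha_\lambda]$.

The measured Reeb graph does not determine the vorticity either. The zero level consists of two saddles and four arcs $e_1,e_2,Ie_1,Ie_2$, where $e_1$ and $e_2$ start at the same saddle. Formula \eqref{eq:log} involves only the sum of the four regularized times. The difference $\tau_{e_1}-\tau_{e_2}$ is unchanged by coboundaries. By Theorem~\ref{thm:functions}, it can be an arbitrary power series, and it is an invariant up to a finite group of symmetries.
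\end{example}

\section{Non-classifiability of smooth coadjoint orbits}\label{sec:wild}

We give the space of cosets the $C^\infty$ topology. Let
\[
\mathcal R:=\{\mathbf x\in\R^{\N}\ :\ \sup\nolimits_n2^{kn}|x_n|<\infty\ \text{ for all }k\}.
\]
This is a separable Fr\'echet space. A \emph{countable structure} is a countable set with countably many relations. Real sequences can be coded by countable structures. So can countable graphs labelled by numbers, power series or continuous functions.

\begin{theorem}\label{thm:wild}
For every $(N,\rho)$ there is a continuous family of cosets $[\alpha_\ba]$, $\ba\in[0,1]^{\N}$, with the following properties.
\begin{enumerate}[(i),nosep]
\item Each vorticity has exactly one degenerate critical point in $N$. The skeleton, the Taylor series at the nodes, the regularized times, the periods and the class $\kappa$ do not depend on $\ba$.
\item The cosets $[\alpha_\ba]$ and $[\alpha_\bb]$ lie in the same orbit if and only if $\ba-\bb\in\mathcal R$.
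\item Suppose that a Borel map assigns countable structures to these cosets, and assigns isomorphic structures to cosets in the same orbit. Then it assigns isomorphic structures to uncountably many different orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $\rho$ by a constant, we can choose a Darboux disc $\mathcal D=\{J<2\}$ in the interior of $M$, with closure disjoint from that of $I\mathcal D$. Here $J=(x^2+y^2)/2$. Let $p$ be its center and $\theta$ the polar angle. Choose a coset $[\alpha_*]$ whose vorticity $F_*$ equals $1+f(J)$ in $\mathcal D$, where $f$ is flat at $0$ and $f'>0$ for $J>0$. We take all critical points other than $p$ and $Ip$ to be non-degenerate.

Let $\psi^t$ be a Hamiltonian flow with compact support in $1<J<2$ that maps the circle $J=\frac32$ to the curve $J=\frac32+\frac t4\cos\theta$ for $|t|\le1$. It is generated by $\pm\frac14\sin\theta$ times a cut-off function of $J$. Let $\psi^t_n$ be its conjugate by the homothety that multiplies $J$ by $2^{-n}$. It is supported in the annulus $A_n=\{2^{-n}<J<2^{1-n}\}$.

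For $\ba\in[-1,1]^{\N}$, let $\Psi_\ba$ equal $\psi_n^{a_n}$ on $A_n$ for each $n\ge1$. Define it symmetrically on $I\mathcal D$, and as the identity elsewhere. This is an area-preserving homeomorphism, smooth away from $p$ and $Ip$. On $A_n$,
\begin{equation}\label{eq:est}
|\partial^k(\Psi_\ba-\mathrm{id})|\le K_k\,|a_n|\,2^{n(k-1)/2}.
\end{equation}
Since $f$ is flat, $F_\ba:=F_*\circ\Psi_\ba^{-1}$ is smooth and depends continuously on $\ba$, and $F_\ba-1$ is flat at $p$. The form $(F_\ba-F_*)\omega$ has zero integral over $\mathcal D$. So it has an even primitive with compact support in $\mathcal D\cup I\mathcal D$, depending continuously on $\ba$. Add this primitive to $\alpha_*$ to get $\alpha_\ba$.

(i) The map $\Psi_\ba$ preserves areas and takes levels to levels. The only point of the skeleton in $\mathcal D$ is $p$, and nothing has been changed outside $\mathcal D\cup I\mathcal D$. This gives (i).

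(ii) If $\ba-\bb\in\mathcal R$, then $\Psi_{\ba-\bb}$ is a diffeomorphism by \eqref{eq:est}, and $F_\ba\circ\Psi_{\ba-\bb}=F_\bb$. The form $\Psi_{\ba-\bb}^*\alpha_\ba-\alpha_\bb$ is closed and has compact support in two discs. Hence it is exact.

Conversely, suppose that $F_\ba\circ\Phi=F_\bb$ for a diffeomorphism $\Phi$. Then $\Phi$ fixes $p$, the only degenerate local minimum. For small $j$, it maps the curve $\Psi_\bb(\{J=j\})$ onto $\Psi_\ba(\{J=j\})$. Taking $j=2^{-n}$, we see that $J\circ\Phi-J$ vanishes on a sequence of circles shrinking to $p$. It is therefore flat at $p$: otherwise the lowest homogeneous term of its Taylor series would vanish in every direction. Now take $j=\frac32\,2^{-n}$ and compare the maxima of $J$ on the two curves. For large $n$ and every $k$ we get
\[
2^{-n-2}\,|a_n-b_n|\le\sup_{A_n}|J\circ\Phi-J|=O(2^{-kn}).
\]
So $\ba-\bb\in\mathcal R$.

(iii) Consider a continuous action of a Polish group on a Polish space. Given a neighborhood $U$ of a point $\mathbf x$ and a neighborhood $V$ of the identity, the \emph{local orbit} of $\mathbf x$ is the set of points reached from $\mathbf x$ by finitely many steps in $V$ without leaving $U$. The action is \emph{turbulent} if all orbits are dense and meagre, and all local orbits are somewhere dense. Hjorth's theorem \cite[Theorem 3.18]{Hj} says that, for a turbulent action, a Borel map to countable structures that sends each orbit into an isomorphism class sends some comeagre set into a single isomorphism class.

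The action of $\mathcal R$ on $\R^{\N}$ by translations is turbulent. Indeed, $\mathcal R$ contains all finitely supported sequences and consists of sequences tending to zero, so the orbits are dense and meagre. If $U$ is a basic open box, every finitely supported modification of $\mathbf x$ in $U$ is reached by small steps along a segment. So the local orbit is dense in $U$.

Map $\mathbf x\in\R^{\N}$ to $[\alpha_\ba]$ with $a_n=\sin^2x_n$. This map is continuous, and by (ii) it sends $\mathcal R$-orbits into coadjoint orbits. By Hjorth's theorem, the given invariant is constant up to isomorphism on the image of a comeagre set. By (ii) again, the preimage of the orbit of $[\alpha_\bb]$ lies in
\[
\bigcup_m\ \{\mathbf x\ :\ |\sin^2x_n-b_n|\le\tfrac14\ \text{ for all }n\ge m\},
\]
which is meagre. So the image of a comeagre set meets uncountably many coadjoint orbits.
\end{proof}

\appendix

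\section{Application: Casimirs of analytic Euler flows}\label{app}

On a Riemannian surface, the Euler equation for a divergence-free field $u$ tangent to the boundary is $\partial_t[\alpha]+L_u[\alpha]=0$, where $\alpha=u^\flat$; see \cite{AK}. Its solutions stay in one coadjoint orbit. So tameness of the vorticity is preserved in time, and the circulation diagram is a first integral for every metric. By Theorem~\ref{thm:orbits}, every Casimir on tame cosets is a function of this diagram.

Suppose now that the surface, the metric and the initial velocity are real-analytic. Then the vorticity is tame unless it is constant. The constant case is elementary, and we include it to complete the picture.

If $F=0$, the coset is a class in $H^1(N;\R)$. By Moser's theorem, every diffeomorphism is isotopic to an area-preserving one. So the orbits are those of the mapping class group on $H^1(N;\R)$.

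If $F$ is a non-zero constant, then $N$ is orientable and has boundary. Orient it so that $F=c>0$. The orbit is then determined by $c$ and the unordered collection of boundary circulations. Indeed, every permutation of the boundary components is realized by a symplectomorphism. If $\alpha$ and $\alpha'$ have the same $c$ and the same circulation on each component, then $\alpha-\alpha'$ is cohomologous to a closed form $\nu$ with compact support in the interior. The time-one flow of the field $V$ defined by $i_V\omega=\nu/c$ pulls $[\alpha']$ back to $[\alpha]$.

\end{document}
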